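\documentclass[a4paper,oneside,reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\vo}{\mathbf{1}}
\newcommand{\near}[1]{\llbracket #1\rrbracket}

\title[The dyadic discrete spherical maximal function]
{A short proof of the dimension-free bound for the \\ dyadic discrete spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mirek, Szarek and Wr\'obel that the maximal function over the spheres in $\ZZ^d$ with dyadic radii is bounded on $\ell^p(\ZZ^d)$, $2\le p\le\infty$, uniformly in $d\ge5$. The proof rests on two estimates for a one-dimensional theta sum and one square function lemma. A random walk with steps of length $q$ takes the place of the sampling principle of Magyar, Stein and Wainger, and a single decomposition of the multiplier serves for all radii.
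\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of the result}
Let $d\ge5$. For $\lambda\in\NN$ let $r_d(\lambda)$ be the number of $y\in\ZZ^d$ with $|y|^2=\lambda$; it is positive by Lagrange's theorem. The discrete spherical average of radius $t=\sqrt\lambda$ is
\[
\mathcal A_t^df(x):=\frac1{r_d(\lambda)}\sum_{y\in\ZZ^d:\,|y|^2=\lambda}f(x-y),\qquad x\in\ZZ^d.
\]
We write $\mathcal C(p,d)$ for the best constant in the inequality
\[
\big\|\sup_{n\ge0}|\mathcal A^d_{2^n}f|\big\|_{\ell^p(\ZZ^d)}\le\mathcal C(p,d)\|f\|_{\ell^p(\ZZ^d)}.
\]
Magyar, Stein and Wainger \cite{MSW} showed that this constant is finite for $p>d/(d-2)$, even if all radii are allowed. Our purpose is to give a simple proof of the following theorem of Mirek, Szarek and Wr\'obel \cite[Theorem~1.1]{MSzW}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that $\mathcal C(p,d)\le C$ for all $p\in[2,\infty]$ and all $d\ge5$.
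\end{theorem}

Some comments on the theorem and its known proofs follow.

\begin{enumerate}[label={\arabic*.}]
\item Only $p=2$ needs attention. The case $p=\infty$ is trivial, and for $2\le p<\infty$ Jensen's inequality $|\mathcal A^d_tf|^{p/2}\le\mathcal A^d_t(|f|^{p/2})$ gives $\mathcal C(p,d)\le\mathcal C(2,d)^{2/p}$.

\item The theorem arose from Stein's question whether his dimension-free maximal inequality for balls in $\RR^d$ \cite{Ste82,StStr} has an analogue on $\ell^2(\ZZ^d)$. Discrete balls with dyadic radii had been treated by Bourgain, Mirek, Stein and Wr\'obel \cite{BMSW}.

\item The proof in \cite{MSzW} consists of three different arguments. For $\lambda\gtrsim d^3$ it uses a version of the circle method uniform in $d$, Bessel function estimates and the sampling principle of \cite{MSW}. For $d\lesssim\lambda\lesssim d^3$ it lowers the dimension by means of concentration inequalities from \cite{BMSW}. For $\lambda\lesssim d$ it relies on bounds for Krawtchouk polynomials.

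\item Hormozi, Niksi\'nski and Wr\'obel \cite{HNW} recently extended Theorem~\ref{thm:main} to all radii and answered Stein's question; for balls see also Jin and Su \cite{JS}. For $\lambda\le d^4$ the proof in \cite{HNW} combines a higher-order saddle point expansion with the maximal theorem for discrete Gaussians from \cite{MSzW2}. For larger spheres it quotes the large-scale estimate of \cite{MSzW}. We consider only dyadic radii here.

\item Our proof uses no result from these papers on discrete maximal functions, not even the fixed-dimensional theorem of \cite{MSW}. Apart from basic Fourier analysis, it needs Dirichlet's approximation theorem, Jacobi's four-square formula and Stein's maximal theorem for semigroups.
\end{enumerate}

\subsection{Overview of the proof}
Let $\Lambda:=\{4^n:n\ge0\}$ be the set of squared dyadic radii, and let $\mathfrak m_\lambda$ be the multiplier of $\mathcal A^d_{\sqrt\lambda}$. Take a discrete Gaussian vector in $\ZZ^d$ whose squared length has mean $\lambda$. Conditioned on having squared length $\lambda$, it is uniformly distributed on the sphere. Detecting this condition by an integral over $\alpha\in\TT$, we obtain in Section~\ref{sec:dec} an exact identity
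\begin{equation}\label{eq:dec}
\nu_\lambda\mathfrak m_\lambda(\xi)=\mathfrak a_\lambda(\xi)+(-1)^\lambda\mathfrak a_\lambda(\xi+\vo/2)+\mathfrak b_\lambda(\xi),\qquad \vo:=(1,\dots,1).
\end{equation}
Here $\nu_\lambda>0$ is a normalizing factor. The first two terms come from a central arc around $\alpha=0$ and its translate by $1/2$, and $\mathfrak b_\lambda$ comes from the rest of the circle. Denote by $\MM(m_\lambda:\lambda\in L)$ the norm on $\ell^2(\ZZ^d)$ of the maximal operator of a family of multipliers $(m_\lambda)_{\lambda\in L}$.

\begin{theorem}\label{thm:parts}
There are absolute constants $C,N>0$ such that for every $d\ge5$ the terms of \eqref{eq:dec}, defined in \eqref{eq:defs}, satisfy the following.
\begin{enumerate}[label={\arabic*.}]
\item The central arc estimate:
\begin{equation}\label{eq:A}
\MM(\mathfrak a_\lambda:\lambda\in\Lambda)\le C.
\end{equation}
\item The remainder estimate:
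\begin{equation}\label{eq:B}
\MM(\mathfrak b_\lambda:\lambda\in\Lambda)\le Cd^{3/2}(9/10)^d.
\end{equation}
\item The normalization estimate:
\begin{equation}\label{eq:N}
\nu_\lambda\ge C^{-1}\qquad\text{for all }\lambda\in\Lambda\text{ with }\lambda\ge N.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:parts}]
There are fewer than $N$ averages with $\lambda<N$, and each is a contraction. Translating a family of multipliers by $\vo/2$ conjugates the operators by a modulation and does not change $\MM$. Hence \eqref{eq:dec} gives
\[
\mathcal C(2,d)\le N+C^2\big(2+d^{3/2}(9/10)^d\big),
\]
which is bounded in $d$.
\end{proof}

Several ideas below are borrowed. Gaussian damping, Poisson summation near rationals, and the separation of the Gauss sums from the factor depending on the radius go back to \cite{MSW}. Comparison with a semigroup through a square function comes from Bourgain \cite{Bou} and, on $\ZZ^d$, from \cite{BMSW0,BMSW}. The role of $\vo/2$ for spheres, and the use of Gauss sum decay to absorb losses in $d$, are in \cite{MSzW}. Our Gaussian is given by the saddle point of Mazo and Odlyzko \cite{MO}, which was brought into this subject in \cite{NW,HNW,JS}. Estimates of the type of Lemma~\ref{lem:central}, and of \eqref{eq:N} for $\lambda$ at most a power of $d$, appear in \cite{HNW,JS}.

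The simplification comes from the proof of \eqref{eq:B}.
\begin{enumerate}[label={\arabic*.}]
\item In \cite{HNW,JS} the integrand away from the two main arcs is bounded by $e^{-cd}$, which suffices when $\lambda$ is at most a power of $d$. We prove a maximal inequality for the integrand itself, keeping the exponential gain. Large radii then need no separate argument.
\item We approximate the theta sum in one dimension and only afterwards multiply over the coordinates. The constant in the error term is therefore multiplied by $d$ instead of being raised to the power $d$.
\item Near a fraction with denominator $q$ we compare with the random walk on $q\ZZ^d$. This costs an absolute constant, whereas the sampling principle costs $C^d$.
\end{enumerate}

\section{Notation}

\subsection{Basic conventions}
\begin{enumerate}[label={\arabic*.}]
\item The constants $c,C>0$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, are absolute unless a subscript shows otherwise.
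\item We put $\TT:=\RR/\ZZ$ and $e(x):=e^{2\pi ix}$. For $x\in\RR$ let $\near x:=\lfloor x+1/2\rfloor$ and $\|x\|:=|x-\near x|$. For $\xi\in\TT^d$ let $\|\xi\|^2:=\sum_j\|\xi_j\|^2$. Complex square roots are principal.
\item If $|a_j|,|b_j|\le\rho$ for $1\le j\le d$, then changing one factor at a time gives
\begin{equation}\label{eq:tele}
\Big|\prod_{j=1}^da_j-\prod_{j=1}^db_j\Big|\le\rho^{d-1}\sum_{j=1}^d|a_j-b_j|.
\end{equation}
\end{enumerate}

\subsection{Fourier multipliers}
Let $\hat f(\xi):=\sum_{x\in\ZZ^d}f(x)e(x\cdot\xi)$. For $m\in L^\infty(\TT^d)$ let $T[m]f$ be the function with Fourier transform $m\hat f$. Thus $\MM(m_\lambda:\lambda\in L)$ is the norm of $f\mapsto\sup_{\lambda\in L}|T[m_\lambda]f|$ on $\ell^2(\ZZ^d)$. It is subadditive in the family $(m_\lambda)$. If $L$ is countable, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\sup_{\lambda\in L}\|m_\lambda\|_{L^\infty}\le\MM(m_\lambda:\lambda\in L)\le\Big\|\sum_{\lambda\in L}|m_\lambda|^2\Big\|_{L^\infty}^{1/2}.
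\end{equation}

\section{Theta sums and a decomposition of the multiplier}

\subsection{Discrete Gaussians}
For $s>0$ let $X$ be an integer-valued random variable with distribution
\[
\gamma(k):=Z^{-1}e^{-\pi k^2/s},\qquad Z:=\sum_{k\in\ZZ}e^{-\pi k^2/s}.
\]
Put $v:=\EE X^2$ and $\tau:=(\operatorname{Var}X^2)^{1/2}$. The quantities $v$, $\tau^2$ and $\EE X^6$ are positive continuous functions of $s$. As $s\to0$ we have $Z\to1$, and each of the three is asymptotic to $2\gamma(1)$. As $s\to\infty$, Riemann sums show that $Z/\sqrt s\to1$ and that the moments of $X/\sqrt s$ tend to those of the density $e^{-\pi x^2}$. Therefore $v$ takes every positive value, and
\begin{align}
&\tau^2\simeq v+v^2,\qquad \EE X^6\simeq v+v^3&&\text{for }s>0,\label{eq:mom}\\
&v\simeq\tau\simeq Z^2\simeq s&&\text{for }s\ge1,\label{eq:large}\\
&v\simeq_{s_0}\tau^2\simeq_{s_0}\gamma(0)\gamma(1)&&\text{for }s\le s_0,\label{eq:small}
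\end{align}
where $s_0>0$ is arbitrary. We shall study the theta sum
\[
\phi_s(\alpha,\eta):=\EE\,e(\alpha X^2+\eta X),\qquad\alpha,\eta\in\TT.
\]

\subsection{Asymptotic formula near a rational}
For a reduced fraction $a/q$ and $m\in\ZZ$ let
\[
G(a/q;m):=\frac1q\sum_{k\bmod q}e\big((ak^2+mk)/q\big).
\]
Expanding the square gives the classical bound
\begin{equation}\label{eq:gauss}
|G(a/q;m)|^2\le q^{-1}\,\#\{k\bmod q:\ q\mid 2ak\}\le2/q.
\end{equation}
Given $a/q$ and $u\in\RR$, we always write
\[
w:=1-2iu,\qquad h:=q|w|.
\]

\begin{lemma}\label{lem:poisson}
Let $s\ge1$ and $h\le3\sqrt s$, and define
\[
\psi_s(\eta):=w^{-1/2}G(a/q;\near{q\eta})\exp\Big(-\frac{\pi s\|q\eta\|^2}{q^2w}\Big),\qquad\eta\in\TT.
\]
Then $|\psi_s(\eta)|\le(2/h)^{1/2}$ and, with an absolute constant $C_0$,
\begin{equation}\label{eq:approx}
|\phi_s(a/q+u/s,\eta)-\psi_s(\eta)|\le C_0h^{-1/2}e^{-s/(2h^2)}\le C_0s^{-1/4}.
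\end{equation}
\end{lemma}

\begin{proof}
We insert $e(ak^2/q)=\sum_{m\bmod q}G(a/q;m)e(-mk/q)$ and apply the Poisson summation formula to the Gaussian $e^{-\pi wk^2/s}$. The result is
\[
\phi_s(a/q+u/s,\eta)=\frac{\sqrt s}{Z}\sum_{m\in\ZZ}w^{-1/2}G(a/q;m)\exp\Big(-\frac{\pi s(q\eta-m)^2}{q^2w}\Big).
\]
By \eqref{eq:gauss} and $\operatorname{Re}(1/w)=|w|^{-2}$, the $m$-th term of the sum has modulus at most $(2/h)^{1/2}e^{-\pi s(q\eta-m)^2/h^2}$. The term $m=\near{q\eta}$ is $\psi_s(\eta)$. Since $s/h^2\ge1/9$, the other terms contribute at most
\[
2(2/h)^{1/2}\sum_{j\ge0}e^{-\pi s(j+1/2)^2/h^2}\lesssim h^{-1/2}e^{-s/(2h^2)}.
\]
The case $q=1$, $u=\eta=0$ of the formula shows that $\sqrt s/Z=1+O(e^{-\pi s})$. As $h\ge1$, the first inequality in \eqref{eq:approx} follows. The second is $e^{-x/2}\le x^{-1/4}$ with $x=s/h^2$.
\end{proof}

\subsection{The central arc}
Given $s_0\ge8$, define
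\[
I_s:=[-1/4,1/4]\quad\text{if }s\le s_0,\qquad I_s:=[-2/s,2/s]\quad\text{if }s>s_0.
\]

\begin{lemma}\label{lem:central}
For every sufficiently large $s_0$ there is $c_0>0$ such that
\[
|\phi_s(\alpha,\eta)|\le\exp\big(-c_0(\tau^2\alpha^2+v\|\eta\|^2)\big),\qquad s>0,\quad\alpha\in I_s,\quad\eta\in\TT.
\]
\end{lemma}

\begin{proof}
Assume $|\eta|\le1/2$ and put $D:=\tau^2\alpha^2+v\eta^2$.

\smallskip\noindent\textbf{Step 1.}
Let $s\ge8$ and $\alpha=u/s$ with $|u|\le2$. By \eqref{eq:large} we have $D\simeq u^2+s\eta^2\lesssim s$. The variable $Y:=\alpha(X^2-v)+\eta X$ has mean zero, and its variance is $D$ because $X$ is symmetric. Also $\EE|Y|^3\lesssim D^{3/2}$ by \eqref{eq:mom} and \eqref{eq:large}. Taylor's formula therefore gives an absolute $\varepsilon>0$ such that
\[
|\phi_s(\alpha,\eta)|=|\EE\,e(Y)|=|1-2\pi^2D+O(D^{3/2})|\le e^{-D}\qquad\text{if }D\le\varepsilon.
\]
If $D>\varepsilon$, we use Lemma~\ref{lem:poisson} with $a/q=0/1$. Then $G=1$ and $h^2=1+4u^2\le17$, so
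\[
|\phi_s(\alpha,\eta)|\le(1+4u^2)^{-1/4}e^{-\pi s\eta^2/17}+C_0e^{-s/34}.
\]
Choose an absolute $c>0$ so small that the first term is at most $e^{-2cD}$ and that $cD\le s/68$. Then
\[
|\phi_s(\alpha,\eta)|\le e^{-cD}\big(e^{-c\varepsilon}+C_0e^{-s/68}\big)\le e^{-cD}
\]
for all $s>s_0$, provided that $s_0$ is large enough.

\smallskip\noindent\textbf{Step 2.}
Let $s\le s_0$ and $|\alpha|\le1/4$. Keeping only the pairs $(\pm1,0)$ and $(0,\pm1)$ in a sum of nonnegative terms, we get
\begin{align*}
1-|\phi_s(\alpha,\eta)|^2&=\sum_{k,m\in\ZZ}\gamma(k)\gamma(m)\Big(1-\cos\big(2\pi\alpha(k^2-m^2)+2\pi\eta(k-m)\big)\Big)\\
&\ge4\gamma(0)\gamma(1)\big(1-\cos(2\pi\alpha)\cos(2\pi\eta)\big).
\end{align*}
Since $\cos(2\pi\alpha)\ge0$, the last factor is at least $1-\cos(2\pi\alpha)$ and at least $(1-\cos(2\pi\eta))/2$. It is thus $\gtrsim\alpha^2+\eta^2$. By \eqref{eq:small} we obtain $1-|\phi_s(\alpha,\eta)|^2\gtrsim_{s_0}D$, which suffices.
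\end{proof}

From now on $s_0\ge8$ is a fixed absolute constant for which Lemma~\ref{lem:central} holds and
\begin{equation}\label{eq:s0}
(2/3)^{1/2}+C_0s_0^{-1/4}\le9/10.
\end{equation}

\subsection{The decomposition}\label{sec:dec}
For each $\lambda\in\Lambda$ choose $s=s(\lambda,d)$ so that
\[
v=\lambda/d,\qquad\text{and put}\qquad\sigma:=\tau\sqrt d.
\]
In the rest of the paper $s$, $v$, $\tau$, $\sigma$ and $Z$ depend on $\lambda$ in this way. Let
\[
\Phi_s(\alpha,\xi):=\prod_{j=1}^d\phi_s(\alpha,\xi_j)=Z^{-d}\sum_{x\in\ZZ^d}e^{-\pi|x|^2/s}e(\alpha|x|^2+\xi\cdot x),
\]
and let $J_s$ be the complement of $I_s\cup(I_s+1/2)$ in $\TT$. It is empty if $s\le s_0$. Define
\begin{equation}\label{eq:defs}
\begin{gathered}
\nu_\lambda:=\sigma Z^{-d}e^{-\pi\lambda/s}r_d(\lambda),\\
\mathfrak a_\lambda(\xi):=\sigma\int_{I_s}\Phi_s(\alpha,\xi)e(-\lambda\alpha)\,d\alpha,\qquad
\mathfrak b_\lambda(\xi):=\sigma\int_{J_s}\Phi_s(\alpha,\xi)e(-\lambda\alpha)\,d\alpha.
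\end{gathered}
\end{equation}
By orthogonality, $\nu_\lambda\mathfrak m_\lambda(\xi)=\sigma\int_\TT\Phi_s(\alpha,\xi)e(-\lambda\alpha)\,d\alpha$. Since $k^2\equiv k\pmod2$, we also have $\Phi_s(\alpha+1/2,\xi)=\Phi_s(\alpha,\xi+\vo/2)$. This proves \eqref{eq:dec}.

\section{A general estimate for lacunary families of multipliers}

We use Stein's maximal theorem \cite[Chapter~III, \S3]{Ste70} in the following special case. If $(P_\theta)_{\theta\ge0}$ is a strongly continuous semigroup on $\ell^2(\ZZ^d)$ of convolutions with symmetric probability measures, then $\|\sup_{\theta>0}|P_\theta f|\|_{\ell^2}\le C\|f\|_{\ell^2}$ with an absolute constant $C$.

\begin{lemma}\label{lem:sq}
Let $q\in\NN$, $K>0$ and $L\subseteq\Lambda$. Let $(\theta_\lambda)_{\lambda\in L}$ be positive numbers such that each interval $[y,2y]$ contains $\theta_\lambda$ for at most $B$ indices $\lambda$. Suppose that for all $\lambda\in L$ and $\xi\in\TT^d$
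\[
|m_\lambda(\xi)|\le Ke^{-\theta_\lambda\|q\xi\|^2},\qquad|m_\lambda(\xi)-m_\lambda(0)|\le K\theta_\lambda\|q\xi\|^2.
\]
Then $\MM(m_\lambda:\lambda\in L)\lesssim_BK$, uniformly in $q$ and $d$.
\end{lemma}

\begin{proof}
Put
\[
\mathfrak p_\theta(\xi):=\exp\Big(-\theta\sum_{j=1}^d\sin^2(\pi q\xi_j)\Big)=e^{-\theta d/2}\exp\Big(\frac\theta2\sum_{j=1}^d\cos(2\pi q\xi_j)\Big).
\]
This function is even, has nonnegative Fourier coefficients and equals $1$ at the origin. So Stein's theorem applies to $T[\mathfrak p_\theta]$. As $|m_\lambda(0)|\le K$, it gives $\MM(m_\lambda(0)\mathfrak p_{\theta_\lambda}:\lambda\in L)\lesssim K$.

Next, $2\|x\|\le|\sin(\pi x)|\le\pi\|x\|$, so with $x_\lambda:=\theta_\lambda\|q\xi\|^2$ we have
\[
\sum_{\lambda\in L}|m_\lambda(\xi)-m_\lambda(0)\mathfrak p_{\theta_\lambda}(\xi)|^2\lesssim K^2\sum_{\lambda\in L}\min\{x_\lambda,e^{-x_\lambda}\}^2\lesssim_BK^2.
\]
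An application of \eqref{eq:planch} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:parts}: central arc estimate \eqref{eq:A}}

By the symmetry of $X$,
\[
|\phi_s(\alpha,\eta)-\phi_s(\alpha,0)|\le\EE\big(1-\cos(2\pi\eta X)\big)\le2\pi^2v\|\eta\|^2.
\]
Hence Lemma~\ref{lem:central} and \eqref{eq:tele} give, for $\alpha\in I_s$,
\[
|\Phi_s(\alpha,\xi)|\le e^{-c_0\sigma^2\alpha^2}e^{-c_0v\|\xi\|^2},\qquad
|\Phi_s(\alpha,\xi)-\Phi_s(\alpha,0)|\le2\pi^2e^{-c_0\sigma^2\alpha^2/2}\,v\|\xi\|^2.
\]
Integrating against $\sigma\,d\alpha$ we obtain
\begin{equation}\label{eq:abounds}
|\mathfrak a_\lambda(\xi)|\lesssim e^{-c_0v\|\xi\|^2},\qquad|\mathfrak a_\lambda(\xi)-\mathfrak a_\lambda(0)|\lesssim v\|\xi\|^2.
\end{equation}
Now \eqref{eq:A} follows from Lemma~\ref{lem:sq} with $q=1$ and $\theta_\lambda=c_0v=c_0\lambda/d$.\qed

\section{Proof of Theorem \ref{thm:parts}: remainder estimate \eqref{eq:B}}

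Only the $\lambda$ with $s>s_0$ matter. For these \eqref{eq:large} gives $\sigma\simeq s\sqrt d$ and $s\simeq\lambda/d$. In particular, each interval $[y,2y]$ contains $s$ for $O(1)$ such $\lambda\in\Lambda$.

\subsection{A maximal inequality for the integrand}

\begin{lemma}\label{lem:fixed}
Fix a reduced fraction $a/q$ and $u\in\RR$ with $h\ge3$. Let $L$ be the set of $\lambda\in\Lambda$ for which $s>s_0$ and $h\le3\sqrt s$. Then for $d\ge5$
\[
\MM\big(\Phi_s(a/q+u/s,\cdot):\lambda\in L\big)\lesssim d\,(9/10)^d\,q^{-5/2}|w|^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda\in L$. By Lemma~\ref{lem:poisson} and \eqref{eq:s0}, both $|\psi_s(\eta)|$ and $|\phi_s(a/q+u/s,\eta)|$ are at most
\[
\rho:=\min\{9/10,\,(C_0+2)h^{-1/2}\}.
\]
Put $\Psi_s(\xi):=\prod_{j=1}^d\psi_s(\xi_j)$. From \eqref{eq:tele} and \eqref{eq:approx} we get
\[
|\Phi_s(a/q+u/s,\xi)-\Psi_s(\xi)|\le C_0d\rho^{d-1}s^{-1/4}.
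\]
Since $s\ge h^2/9$ on $L$, summing a geometric series gives $\sum_{\lambda\in L}s^{-1/2}\lesssim h^{-1}$. So by \eqref{eq:planch}
\begin{equation}\label{eq:err}
\MM\big(\Phi_s(a/q+u/s,\cdot)-\Psi_s:\lambda\in L\big)\lesssim d\rho^{d-1}h^{-1/2}.
\end{equation}

The main term factors as $\Psi_s=g\,m_\lambda$, where
\[
g(\xi):=\prod_{j=1}^d\big(w^{-1/2}G(a/q;\near{q\xi_j})\big),\qquad m_\lambda(\xi):=\exp\Big(-\frac{\pi s\|q\xi\|^2}{q^2w}\Big).
\]
The function $g$ does not depend on $\lambda$, and $|g|\le(2/h)^{d/2}\le\rho^{d-1}(2/h)^{1/2}$. The multipliers $m_\lambda$ satisfy the hypotheses of Lemma~\ref{lem:sq} with $\theta_\lambda=\pi s/h^2$, $K=|w|$ and $B=O(1)$, because $|e^{-z}-1|\le|z|$ for $\operatorname{Re}z\ge0$. Applying that maximal inequality to the function $T[g]f$, we obtain
\begin{equation}\label{eq:mainterm}
\MM(\Psi_s:\lambda\in L)\lesssim|w|\rho^{d-1}h^{-1/2}.
\end{equation}
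Finally, $\rho^{d-1}\le(9/10)^{d-5}\rho^4\lesssim(9/10)^dh^{-2}$. The sum of \eqref{eq:err} and \eqref{eq:mainterm} is therefore $\lesssim d(9/10)^d|w|h^{-5/2}$, which is the claimed bound.
\end{proof}

\subsection{Summing over the arcs}
Let $\alpha\in J_s$. By Dirichlet's theorem we can write $\alpha\equiv a/q+u/s\pmod1$ with a reduced fraction $a/q\in[0,1)$, where $q\le\sqrt s$ and $|u|/s\le1/(q\sqrt s)$. Then $h^2=q^2+4q^2u^2\le5s$. Moreover $h\ge3$. This is clear if $q\ge3$, and if $q\le2$ the definition of $J_s$ forces $|u|>2$. Since $\sigma/s\simeq\sqrt d$, we have pointwise on $\ZZ^d$
\[
|T[\mathfrak b_\lambda]f|\lesssim\sqrt d\sum_{a/q\in[0,1)}\ \int_{\{u:\,3\le h\le3\sqrt s\}}\big|T[\Phi_s(a/q+u/s,\cdot)]f\big|\,du.
\]
We take the supremum over $\lambda$ inside the sum and the integral. For fixed $a/q$ and $u$ it runs over the set $L$ of Lemma~\ref{lem:fixed}. There are at most $q$ fractions with denominator $q$, so Minkowski's inequality yields
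\[
\MM(\mathfrak b_\lambda:\lambda\in\Lambda)\lesssim d^{3/2}(9/10)^d\sum_{q\ge1}q^{-3/2}\int_\RR(1+4u^2)^{-3/4}\,du.
\]
The series and the integral converge, and \eqref{eq:B} is proved.\qed

\section{Proof of Theorem \ref{thm:parts}: normalization estimate \eqref{eq:N}}

\subsection{Large dimensions}
We follow the classical proof of the local limit theorem to show that
\begin{equation}\label{eq:llt}
\nu_\lambda\to(2\pi)^{-1/2}\qquad\text{as }\min\{d,\lambda\}\to\infty,\quad\lambda\in\Lambda.
\end{equation}
Evaluate \eqref{eq:dec} at $\xi=0$, where $\mathfrak m_\lambda(0)=1$. By \eqref{eq:abounds} we have $|\mathfrak a_\lambda(\vo/2)|\lesssim e^{-c_0\lambda/4}$. Since $\mathfrak b_\lambda$ is continuous, \eqref{eq:planch} and \eqref{eq:B} give $|\mathfrak b_\lambda(0)|\lesssim d^{3/2}(9/10)^d$. Both terms tend to zero. As $\lambda=dv$, the remaining term is
\[
\mathfrak a_\lambda(0)=\int_{\sigma I_s}\Big(\EE\,e\big(y(X^2-v)/\sigma\big)\Big)^d\,dy.
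\]
The interval $\sigma I_s$ is symmetric and has length $\gtrsim\min\{d,\lambda\}^{1/2}$, by \eqref{eq:large} and \eqref{eq:small}. On it the integrand is bounded by $e^{-c_0y^2}$, by Lemma~\ref{lem:central}. From \eqref{eq:mom} we get
\[
\frac{d\,\EE|X^2-v|^3}{\sigma^3}\lesssim\frac{v+v^3}{\sqrt d\,(v+v^2)^{3/2}}\lesssim d^{-1/2}+\lambda^{-1/2}.
\]
Hence for each fixed $y$ Taylor's formula gives
\[
\EE\,e\big(y(X^2-v)/\sigma\big)=1-\frac{2\pi^2y^2+o(1)}{d}.
\]
By dominated convergence $\mathfrak a_\lambda(0)\to\int_\RR e^{-2\pi^2y^2}\,dy=(2\pi)^{-1/2}$, and \eqref{eq:llt} follows. We may thus fix an absolute integer $N\ge5$ such that $\nu_\lambda\ge1/3$ whenever $d\ge N$ and $\lambda\ge N$.

\subsection{The remaining dimensions}
Let $5\le d<N\le\lambda$. Then $v>1$. This forces $s>1$, since for $s\le1$ one has $v\le\sum_kk^2e^{-\pi k^2}<1$. By \eqref{eq:large} and \eqref{eq:defs},
\[
\nu_\lambda\simeq_d\lambda^{1-d/2}r_d(\lambda).
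\]
Jacobi's formula \cite[Theorem~386]{HW} says that an odd $m\in\NN$ has $8\sum_{k\mid m}k\ge8m$ representations as a sum of four squares. There are $\gtrsim_d\lambda^{(d-4)/2}$ points $x\in\ZZ^{d-4}$ such that $|x|^2\le\lambda/2$ and $\lambda-|x|^2$ is odd. Consequently $r_d(\lambda)\gtrsim_d\lambda^{d/2-1}$, and so $\nu_\lambda\gtrsim_d1$. Only finitely many $d$ occur here, so \eqref{eq:N} holds with an absolute constant. This completes the proof of Theorem~\ref{thm:parts}, and with it that of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Bou}
J. Bourgain, \textit{On high dimensional maximal functions associated to convex bodies}, Amer. J. Math. \textbf{108} (1986), 1467--1476.

\bibitem{BMSW0}
J. Bourgain, M. Mirek, E.M. Stein, B. Wr\'obel, \textit{Dimension-free estimates for discrete Hardy--Littlewood averaging operators over the cubes in $\ZZ^d$}, Amer. J. Math. \textbf{141} (2019), 857--905.

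\bibitem{BMSW}
J. Bourgain, M. Mirek, E.M. Stein, B. Wr\'obel, \textit{On discrete Hardy--Littlewood maximal functions over the balls in $\ZZ^d$: dimension-free estimates}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2256, Springer, 2020; arXiv:1812.00154.

\bibitem{HW}
G.H. Hardy, E.M. Wright, \textit{An Introduction to the Theory of Numbers}, sixth edition, Oxford University Press, 2008.

\bibitem{HNW}
M. Hormozi, J. Niksi\'nski, B. Wr\'obel, \textit{Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres}, preprint 2026, arXiv:2609.10763.

\bibitem{JS}
K. Jin, Q. Su, \textit{Full-radius dimension-free maximal inequalities for discrete Euclidean balls}, preprint 2026, arXiv:2609.08433.

\bibitem{MSW}
\'A. Magyar, E.M. Stein, S. Wainger, \textit{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. \textbf{155} (2002), 189--208.

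\bibitem{MO}
J.E. Mazo, A.M. Odlyzko, \textit{Lattice points in high-dimensional spheres}, Monatsh. Math. \textbf{110} (1990), 47--61.

\bibitem{MSzW}
M. Mirek, T.Z. Szarek, B. Wr\'obel, \textit{Dimension-free estimates for the discrete spherical maximal functions}, Int. Math. Res. Not. IMRN (2024), no.~2, 901--963; arXiv:2012.14509.

\bibitem{MSzW2}
M. Mirek, T.Z. Szarek, B. Wr\'obel, \textit{Dimension-free estimates for discrete maximal functions related to normalized sampled gaussians}, preprint 2025, arXiv:2503.11259.

\bibitem{NW}
J. Niksi\'nski, B. Wr\'obel, \textit{Dimension-free estimates for discrete maximal functions and lattice points in high-dimensional spheres and balls with small radii}, preprint 2025, arXiv:2503.16952.

\bibitem{Ste70}
E.M. Stein, \textit{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Annals of Mathematics Studies 63, Princeton University Press, 1970.

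\bibitem{Ste82}
E.M. Stein, \textit{The development of square functions in the work of A. Zygmund}, Bull. Amer. Math. Soc. \textbf{7} (1982), 359--376.

\bibitem{StStr}
E.M. Stein, J.O. Str\"omberg, \textit{Behavior of maximal functions in $\RR^n$ for large $n$}, Ark. Mat. \textbf{21} (1983), 259--269.

\end{thebibliography}
\end{document}
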